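\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Lazard's method without Puiseux series]{A short validity proof of Lazard's method\\ without Puiseux series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lazard's method for cylindrical algebraic decomposition (CAD) dates from 1994
and was justified in 2016 by McCallum, Parusi\'nski and Paunescu.
Their main theorem says that a real polynomial is Lazard analytic delineable
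on any connected analytic submanifold in which its discriminant, leading
coefficient and trailing coefficient have constant Lazard valuation.
They deduce it from the Puiseux with parameter theorem.
We give a shorter proof, which uses neither Puiseux series nor
equisingularity theory. A small translation moves a piece of the submanifold
to a position where all the roots are simple and nonzero, and the theorems of
Montel and Hurwitz control these roots as the translation tends to zero.
We also recover Lazard's original claim, which concerns arbitrary connected sets.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{cylindrical algebraic decomposition (CAD)} divides $\R^n$ into
cylindrically arranged cells on which given polynomials have constant signs.
Collins \cite{Collins:75} devised it in order to eliminate quantifiers over
the reals. His algorithm removes the variables one at a time by
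\emph{projection}, and then builds the cells one dimension at a time by
\emph{lifting}. Smaller projection sets, such as those of
\cite{McCallum:88, McCallum:98, Brown:01}, make the algorithm faster, but they
make it harder to prove that lifting is possible.

Lazard \cite{Lazard:94} proposed to project only discriminants, resultants,
and leading and trailing coefficients, and to lift with the help of a
lexicographic valuation. His method is meant for all inputs, including those
in which a polynomial vanishes identically over a cell. The argument he gave
turned out to be incomplete \cite{Collins:98, Brown:01}.

McCallum and Hong \cite{MH:16} justified the projection for well-oriented
inputs. The whole method was then justified by McCallum, Parusi\'nski and
Paunescu \cite{MPP}. They use monomial test curves, with exponents adapted to
the polynomials at hand, to turn valuations into orders of vanishing. They
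then apply the Puiseux with parameter theorem, extended to nonmonic
polynomials, and read off delineability from the exponents of the Puiseux
roots. We know of no other complete proof. Later work has reduced the need
for trailing coefficients \cite{BM:20} and incorporated equational constraints
\cite{DNSU:23}. Very recently Michel, Brown and Mathonet \cite{MBM:26}
strengthened the order-based theory by means of a restricted order. They name
as a goal for future work a link with Lazard's approach that would give a
theory both complete and fairly simple.

Here we reprove the main theorem of \cite{MPP}, with the same hypotheses and
conclusions (Theorem \ref{main} below), from two observations. First, Lazard's
evaluation of $f$ at $p$ is a limit of rescaled ordinary evaluations at points
$p+\eps_k$, where $\eps_k\to0$ is one explicit sequence that serves for all
polynomials. At these points $f$ has simple nonzero roots. Second, if analytic
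families of polynomials have simple nonzero roots, then any nonzero limit of
them has constant degree and constant root multiplicities. We never follow the
roots around the discriminant locus, so we need no ramified covering, no
removal of singularities and no calculation with exponents.

Section 2 gives the definitions and Lazard's claim. The two observations are
proved in Sections 3 and 4. Section 5 combines them to prove the main theorem,
and then deduces Lazard's claim. Only textbook results are used without proof.

\section{Lazard's projection and main claim}

Let $n\ge2$. We write $x=(x_1,\ldots,x_{n-1})$ and $z=x_n$. Degrees,
coefficients, discriminants and resultants are taken with respect to $z$, and
the \emph{trailing coefficient} is that of $z^0$. An \emph{irreducible basis}
is a set of pairwise coprime irreducible elements of $\Z[x,z]$ of positive
degree. We order exponent vectors lexicographically: $u>v$ means that the
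first nonzero entry of $u-v$ is positive.

\begin{defn}[Lazard projection]
For a finite irreducible basis $A$, the set $P_L(A)\subset\Z[x]$ consists of
the leading coefficient, trailing coefficient and discriminant of each member
of $A$, together with the resultant of each two distinct members.
\end{defn}

Every $g\in\R[x,z]$ has a finite Taylor expansion
\begin{equation}\label{taylor}
g(x+y,z)=\sum_{u\in\N^{n-1}} g^{[u]}(x,z)\,y^u,
\qquad y^u=y_1^{u_1}\cdots y_{n-1}^{u_{n-1}},
\end{equation}
with $g^{[u]}\in\R[x,z]$.

\begin{defn}[Lazard valuation and evaluation]
Let $g\in\R[x,z]$ be nonzero and let $p\in\R^{n-1}$. The \emph{valuation
$v_p(g)$ of $g$ on $p$} is the least $u$ for which $g^{[u]}(p,z)$ is a nonzero
element of $\R[z]$. This nonzero polynomial is the \emph{Lazard evaluation}
$g_p(z)$. The \emph{valuation of $g$ at} a point $(p,a)\in\R^n$ is
$(v_p(g),\operatorname{ord}_a g_p)\in\N^n$. For $g\in\R[x]$, the valuation of
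$g$ at $p$ is just $v_p(g)$. A polynomial is \emph{valuation-invariant} in a
set if it has the same valuation at all points of the set.
\end{defn}

\begin{rem}
These are the notions of \cite[Section 2]{MPP}. The valuation at a point is
the least exponent in the Taylor expansion about that point. The evaluation
$g_p$ is usually computed by dividing out the highest power of $x_i-p_i$ and
then setting $x_i=p_i$, for $i=1,\ldots,n-1$ in turn. The $i$th step keeps
those remaining terms of $g(p+y,z)$ in which $y_i$ has the least exponent, so
the result is the polynomial defined above.
\end{rem}

\begin{defn}[Lazard delineability \cite{MH:16, MPP}]
A nonzero $f\in\R[x,z]$ is \emph{Lazard delineable} on $S\subset\R^{n-1}$ if
\begin{enumerate}
\item $v_p(f)$ does not depend on $p\in S$;
\item there are continuous functions $\theta_1<\cdots<\theta_N$ on $S$,
with $N\ge0$, whose values at each $p\in S$ are exactly the real roots of $f_p$;
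\item the multiplicity $\mu_i$ of the root $\theta_i(p)$ of $f_p$ does not
depend on $p\in S$.
\end{enumerate}
If moreover $S$ is an analytic submanifold and the $\theta_i$ are analytic,
then $f$ is \emph{Lazard analytic delineable} on $S$. The graphs of the
$\theta_i$ are the \emph{Lazard sections} of $f$ over $S$. The $N+1$ bands into
which they cut $S\times\R$ are the \emph{Lazard sectors}.
\end{defn}

\begin{rem}\label{sections}
If $f$ is Lazard delineable on $S$, with $v_p(f)=v$, then its valuation is
$(v,\mu_i)$ throughout the $i$th section and $(v,0)$ throughout every sector.
So $f$ is valuation-invariant in each of these sets.
\end{rem}

Lazard's algorithm, which is written out in \cite[Section 2]{MPP}, is correct
by induction on $n$ once the following \emph{main claim} is known.

\begin{quote}
If $A$ is a finite irreducible basis and the nonzero members of $P_L(A)$ are
valuation-invariant in a connected set $S\subset\R^{n-1}$, then all members of
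$A$ are Lazard delineable on $S$, and any two of their Lazard sections are
equal or disjoint.
\end{quote}

\section{Two properties of Lazard's evaluation}

The first property is standard.

\begin{prop}\label{product}
For nonzero $g,h\in\R[x,z]$ and $p\in\R^{n-1}$ we have
$v_p(gh)=v_p(g)+v_p(h)$ and $(gh)_p=g_ph_p$.
\end{prop}

\begin{proof}
Multiply the expansions \eqref{taylor} of $g$ and $h$ at $x=p$. The order is
compatible with addition and $\R[z]$ is a domain, so the least term of the
product is the product of the least terms.
\end{proof}

The second property exhibits Lazard's evaluation as a limit. For $k\ge1$ put
\[
\eps_k=\bigl(2^{-k^{n-1}},\,2^{-k^{n-2}},\,\ldots,\,2^{-k}\bigr)\in\R^{n-1}.
\]
This sequence is a discrete substitute for the test curves of
\cite[Subsection 5.1]{MPP}, which suggested it.

\begin{prop}\label{limit}
Let $g\in\R[x,z]$, let $v\in\N^{n-1}$, and let $K\subset\C^{n-1}$ be bounded.
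Assume that $g^{[u]}(p,z)$ is the zero polynomial whenever $p\in K$ and $u<v$.
Then
\[
\eps_k^{-v}\,g(p+\eps_k,z)\longrightarrow g^{[v]}(p,z)\qquad(k\to\infty),
\]
each coefficient converging uniformly for $p\in K$.
\end{prop}

\begin{proof}
By \eqref{taylor} the two sides differ by the finite sum
$\sum_{u>v}g^{[u]}(p,z)\,\eps_k^{u-v}$. The coefficients of each $g^{[u]}$ are
bounded on $K$. Moreover $\eps_k^{u-v}=2^{-q(k)}$, where
$q(k)=\sum_{i=1}^{n-1}(u_i-v_i)k^{n-i}$. For $u>v$ the polynomial $q$ has
positive degree and positive leading coefficient, so $\eps_k^{u-v}\to0$.
\end{proof}

\section{A Hurwitz theorem for polynomials with parameter}

Let $U\subset\C^r$ be an open polydisk. By a \emph{unit} we mean a holomorphic
function on $U$ without zeros. Convergence of functions means uniform
convergence on compact subsets of $U$, and convergence of polynomials in $z$
means convergence of their coefficients. We use two classical facts.

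\smallskip
\noindent\emph{Montel's theorem} \cite[Section 2.2]{Hormander}.
A sequence of holomorphic functions on $U$ that is uniformly bounded on each
compact subset has a subsequence converging to a holomorphic function.

\smallskip
\noindent\emph{Hurwitz's theorem} \cite[Chapter 5]{Ahlfors}.
A limit of units is a unit or is identically zero.
(For $r>1$, apply the one-variable theorem to the convex sets in which $U$
meets the complex lines through a zero of the limit.)

\begin{thm}\label{hurwitz}
Let $P_k(s,z)$ be polynomials in $z$, with coefficients holomorphic in
$s\in U$, which converge to a polynomial $P(s,z)\not\equiv0$. Assume that, for
all $k$ and all $s\in U$, the polynomial $P_k(s,\cdot)$ has degree $d$ and has
$d$ distinct nonzero roots. Then
\begin{equation}\label{form}
P(s,z)=c(s)\,z^{m_0}\prod_{j=1}^{e}\bigl(z-\eta_j(s)\bigr)^{m_j}
\end{equation}
for some integers $e,m_0\ge0$ and $m_1,\ldots,m_e\ge1$, where $c$, the
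$\eta_j$ and the differences $\eta_i-\eta_j$ with $i\ne j$ are all units.
\end{thm}

\begin{proof}
The roots of $P_k$ are simple, so they are locally holomorphic in $s$ by the
implicit function theorem. As $U$ is simply connected, they form holomorphic
functions $\xi_{1,k},\ldots,\xi_{d,k}$ on $U$. By hypothesis these functions,
their differences and the leading coefficient $l_k$ of $P_k$ are units. For
each subset $I$ of $\{1,\ldots,d\}$ consider the unit
\[
c_{I,k}=l_k\prod_{i\in I}\xi_{i,k}.
\]

The roots may be unbounded as $k\to\infty$, but these products satisfy
\begin{equation}\label{landau}
|c_{I,k}(s)|\le\max_{|z|=1}|P_k(s,z)|.
\end{equation}
Indeed, $|1-\bar\xi z|=|z-\xi|$ when $|z|=1$. Hence, for fixed $s$, the polynomial
\[
l_k(s)\prod_{i\in I}\bigl(z-\xi_{i,k}(s)\bigr)
\prod_{i\notin I}\bigl(1-\overline{\xi_{i,k}(s)}\,z\bigr)
\]
has the same modulus as $P_k(s,z)$ on the unit circle. Its modulus at $z=0$ is
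$|c_{I,k}(s)|$, and the maximum principle gives \eqref{landau}.

Since $P_k\to P$, the right side of \eqref{landau} is bounded on compact sets,
uniformly in $k$. By Montel's theorem we may pass to a subsequence along which
$c_{I,k}$ converges, say to $c_I$, for every $I$. By Vi\`ete's formulas
$P=\sum_I(-1)^{|I|}c_I\,z^{d-|I|}$, so some $c_I$ is not identically zero.
Fix such an $I$, minimal under inclusion. By Hurwitz's theorem $c_I$ is a
unit, so we can divide by it:
\begin{align*}
\frac1{\xi_{i,k}}&=\frac{c_{I\setminus\{i\},k}}{c_{I,k}}\longrightarrow0
&&\text{for } i\in I,\\
\xi_{i,k}&=\frac{c_{I\cup\{i\},k}}{c_{I,k}}\longrightarrow
\xi_i:=\frac{c_{I\cup\{i\}}}{c_I}&&\text{for } i\notin I.
\end{align*}
The first limit is zero because $I$ is minimal. Letting $k\to\infty$ in
\[
P_k=c_{I,k}\prod_{i\in I}\Bigl(\frac{z}{\xi_{i,k}}-1\Bigr)
\prod_{i\notin I}(z-\xi_{i,k})
\]
we obtain $P=(-1)^{|I|}c_I\prod_{i\notin I}(z-\xi_i)$. By Hurwitz's theorem
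again, each $\xi_i$ and each $\xi_i-\xi_j$ is a unit or is identically zero.
Collecting equal factors gives \eqref{form}.
\end{proof}

\begin{rem}
Inequality \eqref{landau} is a weak form of Landau's inequality
\cite{Landau:05}, and reflecting roots in the unit circle is a well-known way
to prove it. The use of normal families and Hurwitz's theorem to keep limits
of disjoint graphs disjoint is familiar from the $\lambda$-lemma of Ma\~n\'e,
Sad and Sullivan \cite{MSS:83}. Our first step, the labelling of simple roots
over a simply connected domain, also opens the proof of the Puiseux with
parameter theorem in \cite[Appendix]{MPP}.
\end{rem}

\begin{rem}
It matters that the roots are nonzero. On the unit disk, $P_k=z/k-s$ tends to
$P=-s$, which is the zero polynomial for $s=0$ only. This is the behaviour that
the trailing coefficients in $P_L(A)$ exclude.
\end{rem}

\section{Proof of Lazard's main claim}

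The following statement is Theorem 5.1 of \cite{MPP}.

\begin{thm}\label{main}
Let $f\in\R[x,z]$ be of degree $d\ge1$ in $z$, and assume that its
discriminant $D$, leading coefficient $l$ and trailing coefficient $t$ are
nonzero elements of $\R[x]$. If $D$, $l$ and $t$ are valuation-invariant in a
connected analytic submanifold $S$ of $\R^{n-1}$, then both $f$ and $zf$ are
Lazard analytic delineable on $S$. In particular, each of them is
valuation-invariant in each of its Lazard sections and sectors over $S$.
\end{thm}

For such an $f$ put $G=D\,l\,t$. By Proposition \ref{product}, $G$ is
valuation-invariant wherever $D$, $l$ and $t$ are. If $q\in\C^{n-1}$ and
$G(q)\ne0$, then $f(q,\cdot)$ has degree $d$ and has $d$ distinct nonzero roots.

\subsection{Translating the base}
For a polydisk $U\subset\C^r$ centred at $0$, we write $U_\R$ for the box
$U\cap\R^r$. A holomorphic function on $U$ that vanishes on $U_\R$ has zero
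Taylor series at $0$, and so vanishes on $U$.

\begin{prop}\label{local}
Let $\varphi$ be a real analytic map from a neighbourhood of $0$ in $\R^r$ to
$\R^{n-1}$, with $G$ valuation-invariant in its image. Then there is a
polydisk $U$ centred at $0$ such that, for $s\in U_\R$, the valuation
$v_{\varphi(s)}(f)$ is constant and $f_{\varphi(s)}(z)=P(s,z)$, where $P$ is as
in the conclusion of Theorem \ref{hurwitz}.
\end{prop}

\begin{proof}
Let $w$ be the valuation of $G$ on the image of $\varphi$, so that
$G^{[w]}(\varphi(0))\ne0$. Choose $U$ so small that $\varphi$ extends from
$U_\R$ to a bounded holomorphic map $U\to\C^{n-1}$, and that
$G^{[w]}\circ\varphi$ is bounded away from zero on $U$. For $u<w$ the function
$G^{[u]}\circ\varphi$ vanishes on $U_\R$, hence on $U$. Proposition
\ref{limit}, with $K=\varphi(U)$, now shows that for all large $k$
\begin{equation}\label{off}
G(\varphi(s)+\eps_k)\ne0\qquad\text{for every } s\in U.
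\end{equation}

Let $v$ be the least value of $v_{\varphi(s)}(f)$ for $s\in U_\R$. For $u<v$
the coefficients of $f^{[u]}(\varphi(s),z)$ vanish on $U_\R$, hence on $U$.
So Proposition \ref{limit} also gives
\[
P_k(s,z):=\eps_k^{-v}f(\varphi(s)+\eps_k,z)\longrightarrow
P(s,z):=f^{[v]}(\varphi(s),z),
\]
and $P\not\equiv0$ because the value $v$ is attained. By \eqref{off}, Theorem
\ref{hurwitz} applies once finitely many $P_k$ are discarded. Thus $P$ has the
form \eqref{form}. In particular $P(s,\cdot)$ is a nonzero polynomial for
\emph{every} $s\in U$. For $s\in U_\R$ this means that $v_{\varphi(s)}(f)=v$
and $f_{\varphi(s)}=P(s,\cdot)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
There is nothing to prove if $S$ is a point. Otherwise let $p_0\in S$, and
apply Proposition \ref{local} to an analytic parametrization $\varphi$ of $S$
near $p_0=\varphi(0)$. On the neighbourhood $\varphi(U_\R)$ of $p_0$ in $S$,
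the valuation $v_p(f)$ is constant and $f_p$ is given by \eqref{form}.

We pick out the real roots. Fix $j$. The sets
\[
E_i=\{s\in U_\R:\ \overline{\eta_j(s)}=\eta_i(s)\},\qquad 1\le i\le e,
\]
are closed in $U_\R$ and pairwise disjoint. They cover $U_\R$, because
$f_{\varphi(s)}$ has real coefficients. As $U_\R$ is connected, $E_j$ is empty
or is all of $U_\R$. That is, $\eta_j$ is real everywhere on $U_\R$ or nowhere
on it. So the real roots of $f_{\varphi(s)}$ are given by the real $\eta_j$,
together with the zero function if $m_0>0$. These analytic functions never
meet, hence keep their order, and their multiplicities are constant.

It follows that $v_p(f)$, the number of real roots of $f_p$, and the
multiplicity of its $i$th smallest real root $\theta_i(p)$ are locally constant
on $S$. They are constant since $S$ is connected, and each $\theta_i$ is
analytic. The same reasoning applies to $zf$ with $m_0+1$ in place of $m_0$,
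since $v_p(zf)=v_p(f)$ and $(zf)_p=zf_p$. The last assertion of the theorem is
Remark \ref{sections}.
\qed

\begin{exmp}
Take $f=x_1z^2+x_2x_3z-x_1$ and let $S$ be the positive $x_3$-axis, as in one
of the examples of \cite[Section 5]{MPP}. With $\varphi(s)=(0,0,1+s)$ we have
$v=(0,1,0)$ and
\[
P_k=\lambda_kz^2+(1+s+2^{-k})z-\lambda_k,\qquad \lambda_k=2^{k^2-k^3}.
\]
For $|s|<1/2$ one root tends to infinity and the other to zero. The set $I$ in
the proof of Theorem \ref{hurwitz} consists of the index of the first root.
The limit $(1+s)z$ is the Lazard evaluation of $f$ at $\varphi(s)$.
\end{exmp}

\subsection{Arbitrary connected sets}
Theorem \ref{main} covers the cells that occur in Lazard's algorithm, but his
claim allows any connected set. As in \cite[Subsection 5.4]{MPP}, we reach
this generality through the \emph{curve selection lemma}
\cite[Proposition 8.1.13]{BCR:98}: if $p_0$ is in the closure of a
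semialgebraic set $X\subset\R^{n-1}$, then there is a real analytic map
$\gamma:(-1,1)\to\R^{n-1}$ with $\gamma(0)=p_0$ and $\gamma((0,1))\subset X$.
No stratification is needed.

\begin{cor}\label{connected}
Let $f$ be as in Theorem \ref{main}. If $D$, $l$ and $t$ are
valuation-invariant in a connected set $S\subset\R^{n-1}$, then $f$ and $zf$
are Lazard delineable on $S$.
\end{cor}

\begin{proof}
Let $h$ be $f$ or $zf$. Let $w$ be the valuation of $G$ on $S$, and put
$T=\{p\in\R^{n-1}:v_p(G)=w\}$. Define the \emph{type} of $p\in T$ to be the
triple formed by $v_p(h)$, the degree of $h_p$, and the number of distinct
complex roots of $h_p$. Finitely many types occur. The points of $T$ of a given
type are described by a first-order formula over $\R$, so they form a
semialgebraic set by the Tarski--Seidenberg theorem \cite[Section 2.2]{BCR:98}.

Suppose the type is not locally constant on $T$. Then some $p_0\in T$ lies in
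the closure of the set $X$ of points of one type different from that of $p_0$.
Take $\gamma$ as in the curve selection lemma. The map
$\varphi(s)=\gamma(s^2)$ has values in $T$, so by Proposition \ref{local} the
type of $\varphi(s)$ is constant near $s=0$. This is a contradiction. Hence
the type is locally constant on $T$, and constant on its connected subset $S$.

We finish with Collins' argument \cite{Collins:75}. Since $v=v_p(h)$ is
constant on $S$, the polynomial $h_p=h^{[v]}(p,\cdot)$ depends continuously on
$p\in S$. Fix $p_0\in S$, and centre disjoint closed disks of one small radius
at the distinct roots of $h_{p_0}$. By Rouch\'e's theorem, for $p\in S$ near
$p_0$, each disk contains equally many roots of $h_p$ and of $h_{p_0}$, counted
with multiplicity. As the type is constant, $h_p$ has exactly one distinct root
in each disk and no other roots. Conjugation permutes the disks and the roots
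of $h_p$, so the root in a disk is real exactly when the centre is real. The
radius can be taken arbitrarily small. Thus the real roots of $h_p$, in
increasing order, are continuous in $p$. Their number and multiplicities are
locally constant, hence constant on $S$.
\end{proof}

\subsection{From one polynomial to a basis}
Following \cite{McCallum:88} and \cite[Subsection 5.3]{MPP}, we apply the above
to a product. Let $A$ and $S$ be as in Lazard's main claim. We may assume that
$A$ has a member other than $\pm z$, the claim being obvious otherwise. Let
$f_1,\ldots,f_m$ be all such members, and put $f=f_1\cdots f_m$. The $f_i$ are
irreducible and pairwise coprime, so their trailing coefficients,
discriminants and pairwise resultants are nonzero. Since
\[
\operatorname{disc}(f)=\pm\prod_i\operatorname{disc}(f_i)
\prod_{i<j}\operatorname{res}(f_i,f_j)^2,
\]
each of $D$, $l$ and $t$ is, up to sign, a product of nonzero members of
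$P_L(A)$. By Proposition \ref{product} they are valuation-invariant in $S$.
The product $F$ of all members of $A$ is $f$ or $\pm zf$, so it is Lazard
delineable on $S$ by Corollary \ref{connected}. Let $\theta_i$ and $\mu_i$ be
its root functions and multiplicities.

Let $g\in A$, write $F=gh$, and fix $p_0\in S$. A coefficient that is nonzero
at $p_0$ is nonzero nearby, so $v_p(g)\le v_{p_0}(g)$ and
$v_p(h)\le v_{p_0}(h)$ for $p\in S$ near $p_0$. The sum $v_p(g)+v_p(h)=v_p(F)$
is constant, so both inequalities are equalities. Hence $v_p(g)$ and $v_p(h)$
are constant on $S$, and $g_p$ and $h_p$ depend continuously on $p\in S$.

In the same way, for $p\in S$ near $p_0$, the orders of $g_p$ and $h_p$ at
$\theta_i(p)$ do not exceed their values for $p=p_0$, because a nonzero
derivative stays nonzero. They add up to $\mu_i$, since $F_p=g_ph_p$. So they
too are constant on $S$. Every real root of $g_p$ is one of the $\theta_i(p)$.
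Therefore $g$ is Lazard delineable on $S$, and its sections are among those of
$F$. This proves Lazard's main claim. If $S$ is an analytic submanifold, all
these sections are analytic by Theorem \ref{main}.
\qed

\section{Conclusion}

We have obtained the main theorem of \cite{MPP} from Taylor's formula and one
statement about limits of polynomials. Proposition \ref{limit} takes the place
of the evaluators and of the passage from valuations to orders
\cite[Subsection 5.1 and Lemma 4.4]{MPP}. Theorem \ref{hurwitz} takes the place
of the Puiseux with parameter theorem, its nonmonic version and the comparison
of exponents \cite[Theorem 4.1, Corollary 4.2, Subsection 5.2 and
Appendix]{MPP}. The Puiseux theorem tells more, since it describes how fast the
roots approach their limits. Delineability depends only on the limits
themselves.

Theorem \ref{hurwitz} does not mention valuations, and it asks for no
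regularity in the index $k$. It may therefore be of use for other notions of
invariance, such as the restricted order of \cite{MBM:26}, or for equational
constraints. Its modest prerequisites may also help in a formal verification
of Lazard's algorithm. We have not pursued these questions.

\begin{thebibliography}{99}

\bibitem{Ahlfors}
L. V. Ahlfors, \emph{Complex Analysis}, 3rd ed., McGraw-Hill, 1979.

\bibitem{BCR:98}
J. Bochnak, M. Coste and M.-F. Roy, \emph{Real Algebraic Geometry},
Springer, 1998.

\bibitem{Brown:01}
C. W. Brown, Improved projection for cylindrical algebraic decomposition,
\emph{J. Symbolic Comput.} 32 (2001), 447--465.

\bibitem{BM:20}
C. W. Brown and S. McCallum, Enhancements to Lazard's method for cylindrical
algebraic decomposition, in \emph{Computer Algebra in Scientific Computing
(CASC 2020)}, Lecture Notes in Comput. Sci. 12291, Springer, 2020, 129--149.

\bibitem{Collins:75}
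G. E. Collins, Quantifier elimination for real closed fields by cylindrical
algebraic decomposition, in \emph{Automata Theory and Formal Languages},
Lecture Notes in Comput. Sci. 33, Springer, 1975, 134--183.

\bibitem{Collins:98}
G. E. Collins, Quantifier elimination by cylindrical algebraic decomposition
-- twenty years of progress, in \emph{Quantifier Elimination and Cylindrical
Algebraic Decomposition} (B. F. Caviness and J. R. Johnson, eds.),
Springer, 1998, 8--23.

\bibitem{DNSU:23}
J. H. Davenport, A. Nair, G. Sankaran and A. K. Uncu, Lazard-style CAD and
equational constraints, in \emph{Proc. ISSAC 2023}, ACM, 2023;
arXiv:2302.05813.

\bibitem{Hormander}
L. H\"ormander, \emph{An Introduction to Complex Analysis in Several
Variables}, 3rd ed., North-Holland, 1990.

\bibitem{Landau:05}
E. Landau, Sur quelques th\'eor\`emes de M. Petrovitch relatifs aux z\'eros des
fonctions analytiques, \emph{Bull. Soc. Math. France} 33 (1905), 251--261.

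\bibitem{Lazard:94}
D. Lazard, An improved projection for cylindrical algebraic decomposition, in
\emph{Algebraic Geometry and its Applications} (C. L. Bajaj, ed.),
Springer, 1994, 467--476.

\bibitem{MSS:83}
R. Ma\~n\'e, P. Sad and D. Sullivan, On the dynamics of rational maps,
\emph{Ann. Sci. \'Ecole Norm. Sup.} (4) 16 (1983), 193--217.

\bibitem{McCallum:88}
S. McCallum, An improved projection operation for cylindrical algebraic
decomposition of three-dimensional space, \emph{J. Symbolic Comput.} 5 (1988),
141--161.

\bibitem{McCallum:98}
S. McCallum, An improved projection operation for cylindrical algebraic
decomposition, in \emph{Quantifier Elimination and Cylindrical Algebraic
Decomposition} (B. F. Caviness and J. R. Johnson, eds.), Springer, 1998,
242--268.

\bibitem{MH:16}
S. McCallum and H. Hong, On using Lazard's projection in CAD construction,
\emph{J. Symbolic Comput.} 72 (2016), 65--81.

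\bibitem{MPP}
S. McCallum, A. Parusi\'nski and L. Paunescu, Validity proof of Lazard's method
for CAD construction, \emph{J. Symbolic Comput.} 92 (2019), 52--69;
arXiv:1607.00264.

\bibitem{MBM:26}
L. Michel, C. W. Brown and P. Mathonet, A new theory of projection for
Cylindrical Algebraic Decomposition, preprint, arXiv:2612.50248.

\end{thebibliography}

\end{document}
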